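\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\law}{\overset{\mathrm{law}}{=}}

\title{Variations and estimators for the Rosenblatt process\\
via conditional expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using one estimate on conditional expectations and the central limit theorem
for martingales, we give a short proof of the theorem of Tudor and Viens on the
quadratic variation of the Rosenblatt process $Z$ and the resulting estimator
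of its self-similarity parameter $H$. For every $H\in(1/2,1)$, the estimator is
strongly consistent and its renormalized error converges in mean square to
$Z(1)$. After this limit is subtracted, the error was known to be
asymptotically normal for $H<2/3$, and normality was believed to fail beyond
that value. Our proof gives it for all $H<3/4$.
\end{abstract}

\noindent\textit{AMS subject classifications.} Primary 60F05, 60H05; secondary
60G18, 62F12.

\noindent\textit{Key words and phrases.} Rosenblatt process, quadratic
variation, Hurst parameter, multiple stochastic integral, martingale
approximation.

\section{Introduction}

\subsection{Context and motivation}

A process $X$ is \textit{self-similar} with parameter $H$ if $(X(ct))_{t\ge0}$
and $(c^HX(t))_{t\ge0}$ have the same law for every $c>0$. For data which are
self-similar and long-range dependent but not Gaussian, the simplest substitute
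for fractional Brownian motion is the \textit{Rosenblatt process}, one of the
limits in the noncentral limit theorem (see \cite{DM,Ta1,Ta2}). For
$H\in(1/2,1)$, it is the double Wiener--It\^o integral
\begin{equation}\label{rosen}
Z(t)=c(H)\int_{\R^2}\biggl[\int_0^t(u-y_1)_+^{H/2-1}(u-y_2)_+^{H/2-1}\,du\biggr]
dW(y_1)\,dW(y_2),
\end{equation}
where $W$ is a two-sided Brownian motion and $c(H)>0$ is fixed by
$\E[Z(1)^2]=1$. This process is $H$-self-similar with stationary increments,
and the basic statistical problem is to recover $H$ from the values $Z(i/N)$,
$0\le i\le N$.

Tudor and Viens \cite{TV} solved this problem with the quadratic variation.
They found that the renormalized variation converges in mean square to the
observed value $Z(1)$, and that subtracting this limit leaves a Gaussian
fluctuation when $H<2/3$. Their proof splits the variation into a second and a
fourth Wiener chaos term. The limit of the former is identified by pointwise
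convergence of kernels and a Cauchy argument. Normality is then proved for each
chaos separately with the criteria of \cite{NOT,NP}, which requires estimating
fourfold sums of singular integrals in up to eight variables. The two limits
are finally combined by means of \cite{PT}.

The same scheme was applied to longer filters in \cite{CTV1}, where the
threshold $2/3$ appears again. Mean-square limits were obtained for Hermite
processes of all orders in \cite{CTV2} and recently, by diagram estimates, for
rough generalized Hermite processes in \cite{As}. The papers \cite{AT,ALT}
reach Gaussian limits by changing the statistic, keeping only selected
increments. For the compensated statistic of \cite{TV}, we know of no earlier
proof other than the one just described.

Our purpose is to derive both limit theorems from a single inequality. Let
$\xi_k=Z(k)-Z(k-1)$ and let $\F_0$ be the past of $W$ at time $0$. With the
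constant $d$ in (\ref{const}) below, we show that
\begin{equation}\label{key0}
\bigl\|\E[\xi_n^2-1-4d\,\xi_n\mid\F_0]\bigr\|_{L^2(\Omega)}\le Cn^{2H-2}.
\end{equation}
This takes a few lines, because conditioning on the remote past removes the
singularity of the kernel in (\ref{rosen}), and the mean value theorem handles
what remains. The mean-square limit then follows from the orthogonality of
martingale differences, and the Gaussian limit from the martingale central
limit theorem. We need no Malliavin derivative, no fourth moment theorem and no
asymptotics of singular multiple sums.

The compensation by $Z(1)$ and the chaos expansion of the squared increments
are due to \cite{TV}. The passage from conditional expectations to a central
limit theorem is the classical method of Gordin \cite{Go} and Hannan \cite{Ha};
see also \cite{MW}. The idea of removing the leading terms from a functional of
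a long-memory moving average, and studying the remainder by conditioning on the
past, is that of Ho and Hsing \cite{HH}; see also Wu \cite{Wu}. Our
contribution is the estimate (\ref{key0}), which makes these methods available
for the present problem.

\subsection{Summary of results}\label{summary}

For $N\ge2$, the standardized quadratic variation and the estimator of $H$ are
\begin{align*}
V_N&=N^{2H-1}\sum_{i=1}^N\Bigl(Z\Bigl(\frac iN\Bigr)
-Z\Bigl(\frac{i-1}N\Bigr)\Bigr)^2-1,\\
\hat H_N&=\frac12-\frac1{2\log N}\log\sum_{i=1}^N
\Bigl(Z\Bigl(\frac iN\Bigr)-Z\Bigl(\frac{i-1}N\Bigr)\Bigr)^2 .
\end{align*}
We use the constants
\begin{equation}\label{const}
\alpha=1-H,\qquad \kappa=\sqrt{\frac{H(2H-1)}2},\qquad a=\frac{H(H+1)}2,\qquad
d=\frac\kappa a=\frac{\sqrt{2(2H-1)}}{(H+1)\sqrt H}.
\end{equation}
In the notation of \cite{TV}, $d=d(H)$ and $4d=\sqrt{c_{3,H}}$. We prove the
following statements as $N\to\infty$.

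\begin{enumerate}
\item If $H\in(1/2,1)$, then:
\begin{enumerate}
\item $N^{1-H}V_N/(4d)\to Z(1)$ in $L^2(\Omega)$;
\item $\hat H_N\to H$ almost surely, and
$N^{1-H}\log(N)(H-\hat H_N)/(2d)\to Z(1)$ in $L^2(\Omega)$.
\end{enumerate}
\item If $H\in(1/2,3/4)$, then, with $\sigma_H^2\in(0,\infty)$ given in
(\ref{sigma}):
\begin{enumerate}
\item $\sqrt N\,[V_N-4dN^{H-1}Z(1)]\to\mathcal N(0,\sigma_H^2)$ in
distribution;
\item $\sqrt N\,[2\log(N)(H-\hat H_N)-4dN^{H-1}Z(1)]\to
\mathcal N(0,\sigma_H^2)$ in distribution.
\end{enumerate}
\end{enumerate}

These are Theorems 3.2, 3.3 and 4.1 of \cite{TV}, with three differences.
First, point 2 is proved there for $H<2/3$ and is said to fail for $H\ge2/3$.
The latter assertion is incorrect, and we locate the error in the Appendix.
Second, formula (4.5) of \cite{TV} has $\hat H_N-H$ where point 1(b) has
$H-\hat H_N$; our sign is the one dictated by their relation (4.3). Third, the
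variance is written in \cite{TV} as $e_{1,H}+f_{1,H}$, the sum of the limiting
variances of the two chaos terms. Our $\sigma_H^2$ is this same sum of limits,
but the series printed there for the two limits need correcting; see Lemma
\ref{variance}.

Section \ref{prelim} recalls multiple integrals and the martingale
approximation. Section \ref{var} proves (\ref{key0}) and points 1(a) and 2(a),
and Section \ref{stat} deduces points 1(b) and 2(b). The Appendix, on which
these proofs do not depend, evaluates $\sigma_H^2$ and shows that the threshold
$3/4$ in point 2(a) is sharp.

\section{Preliminaries}\label{prelim}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\R^q)$. The
letter $C$ denotes a constant which may change from line to line and never
depends on a time index or on $N$.

We take $W$ to be the coordinate process on the two-sided Wiener space, and let
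$\F_k$ be generated by the increments of $W$ on $(-\infty,k]$. The shift
$\theta W=W(\cdot+1)-W(1)$ preserves the measure. It is ergodic, since the
increment processes of $W$ over successive unit intervals are i.i.d.

Let $I_q(f)$ be the multiple integral of $f\in L^2(\R^q)$ with respect to $W$,
let $\tilde f$ be the symmetrization of $f$, and let
\[
f^-:=f\,\mathbf 1_{(-\infty,0]^q}
\]
be its restriction to the past. Integrals of different orders are orthogonal,
and we have (see \cite[Chapter 1]{Nu})
\begin{gather}
\E[I_q(f)I_q(g)]=q!\langle\tilde f,\tilde g\rangle,\qquad
\|I_q(f)\|_2\le\sqrt{q!}\,\|f\|,\label{iso}\\
\E[I_q(f)\mid\F_0]=I_q(f^-).\label{cond}
\end{gather}
For symmetric $f\in L^2(\R^2)$, the product formula reads
\begin{equation}\label{product}
I_2(f)^2=I_4(f\otimes f)+4I_2(f\otimes_1f)+2\|f\|^2,
\end{equation}
where $(f\otimes_1f)(y_1,y_2)=\int_\R f(y_1,x)f(y_2,x)\,dx$. Section \ref{stat}
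uses two more textbook facts (see \cite[Chapters 5 and 6]{Ja}). A sum $F$ of
multiple integrals of order at most $4$ satisfies $\|F\|_p\le C_p\|F\|_2$ for
every $p<\infty$. A double integral can be written as
$\sum_j\lambda_j(\eta_j^2-1)$, with independent standard normal variables
$\eta_j$.

The only limit theorem that we take for granted is that of Billingsley
\cite{Bi} and Ibragimov \cite{Ib}: \textit{if $(D_j)$ is a stationary ergodic
sequence of square-integrable martingale differences, then
$N^{-1/2}\sum_{j=1}^ND_j$ converges in distribution to
$\mathcal N(0,\E[D_0^2])$.} We apply it through the following form of the
criterion of \cite{Go,Ha}, whose standard proof we include.

\begin{theorem}\label{crit}
Let $X_k=X_0\circ\theta^k$, $k\in\ZZ$, where $X_0\in L^2(\Omega)$ is
$\F_0$-measurable, and let $S_N=X_1+\cdots+X_N$. Suppose that, for some
$\gamma>0$,
\[
\|\E[X_n\mid\F_0]\|_2\le Cn^{-\gamma},\qquad n\ge1.
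\]
\begin{enumerate}
\item[\rm(i)] For $N\ge2$, we have
$\|S_N\|_2\le C(N^{1-\gamma}+\sqrt N\log N)$.
\item[\rm(ii)] If $\gamma>1/2$, then the series
$s^2:=\sum_{k\in\ZZ}\E[X_0X_k]$ converges absolutely, $\E[S_N^2]/N\to s^2$, and
$S_N/\sqrt N\to\mathcal N(0,s^2)$ in distribution.
\end{enumerate}
\end{theorem}

\begin{proof}
The operators $P_j=\E[\,\cdot\mid\F_j]-\E[\,\cdot\mid\F_{j-1}]$ are mutually
orthogonal projections, and $p_l:=\|P_{k-l}X_k\|_2$ does not depend on $k$. For
$m\ge1$,
\begin{equation}\label{tele}
X_k=\sum_{l=0}^{m-1}P_{k-l}X_k+\E[X_k\mid\F_{k-m}],
\end{equation}
and the last term has norm at most $Cm^{-\gamma}$. Hence
$X_k=\sum_{l\ge0}P_{k-l}X_k$ and $\sum_{l\ge m}p_l^2\le Cm^{-2\gamma}$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{dyadic}
\sum_{m\le l<2m}p_l\le Cm^{1/2-\gamma}.
\end{equation}

(i) For fixed $l$, orthogonality gives
$\|\sum_{k=1}^NP_{k-l}X_k\|_2=\sqrt N\,p_l$. Thus (\ref{tele}) with $m=N$
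yields $\|S_N\|_2\le\sqrt N\sum_{l<N}p_l+CN^{1-\gamma}$. Summing (\ref{dyadic})
over $m=1,2,4,\ldots$ gives $\sum_{l<N}p_l\le C(N^{1/2-\gamma}+\log N)$, as
required.

(ii) Now (\ref{dyadic}) gives $\sum_lp_l<\infty$, so
$D_j:=\sum_{l\ge0}P_jX_{j+l}=D_0\circ\theta^j$ defines a stationary ergodic
sequence of square-integrable martingale differences. We have
\[
S_N-\sum_{j=1}^ND_j=\sum_{l\ge0}
\Biggl(\sum_{j=1-l}^{N-l}P_jX_{j+l}-\sum_{j=1}^NP_jX_{j+l}\Biggr).
\]
After cancellation, the $l$th bracket consists of $2\min(l,N)$ orthogonal terms
of norm $p_l$. The left side therefore has norm at most
$\sqrt{2N}\sum_lp_l\min(l/N,1)^{1/2}$, which is $o(\sqrt N)$ by dominated
convergence. It follows that $S_N/\sqrt N\to\mathcal N(0,\E[D_0^2])$ and
$\E[S_N^2]/N\to\E[D_0^2]$. Finally, $|\E[X_0X_k]|\le\sum_lp_lp_{l+|k|}$ is
summable over $k$, so the limit of $\E[S_N^2]/N$ is also $s^2$.
\end{proof}

\section{Variations of the Rosenblatt process}\label{var}

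The statements in Section \ref{summary} involve only the law of $Z$, so we may
work with (\ref{rosen}) rather than with the representation on $[0,1]$ used for
the calculations in \cite{TV}. Recall that $\alpha=1-H\in(0,1/2)$. Put
$g_u(y)=b\,(u-y)_+^{-(1+\alpha)/2}$, where
$b^{-2}=\int_0^\infty(x(1+x))^{-(1+\alpha)/2}\,dx$. A change of variables gives
\begin{equation}\label{gram}
\int_\R g_u(y)g_v(y)\,dy=|u-v|^{-\alpha},\qquad u\ne v.
\end{equation}
For $k\in\ZZ$, let $J_k=[k-1,k]$ and
\[
A_k=\kappa\int_{J_k}g_u\otimes g_u\,du,\qquad \xi_k=I_2(A_k).
\]
Integrals of kernels are understood pointwise. Since $g_u\ge0$, Tonelli's
theorem justifies the changes in the order of integration below. By
(\ref{gram}), $2\|A_k\|^2=2\kappa^2\int_{J_k^2}|u-v|^{-2\alpha}\,du\,dv=1$.
Thus the normalization agrees with (\ref{rosen}), and $\xi_k=Z(k)-Z(k-1)$ for
$k\ge1$.

Self-similarity gives the joint identity in law
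\begin{equation}\label{scaling}
\bigl(1+V_N,\;Z(1)\bigr)\law
\Biggl(\frac1N\sum_{k=1}^N\xi_k^2,\;N^{-H}\sum_{k=1}^N\xi_k\Biggr).
\end{equation}
Since $\alpha+H=1$, the adjusted variation has the law of an empirical mean:
\begin{equation}\label{mean}
V_N-4dN^{-\alpha}Z(1)\law\frac1N\sum_{k=1}^NY_k,\qquad
Y_k:=\xi_k^2-1-4d\,\xi_k.
\end{equation}
By (\ref{product}), with $R_k:=A_k\otimes_1A_k-d\,A_k$,
\[
Y_k=I_4(A_k\otimes A_k)+4I_2(R_k)=:Y_k^{(4)}+Y_k^{(2)}.
\]
The kernels $A_k$ and $R_k$ are the translates by $k$ of $A_0$ and $R_0$, which
are supported in $(-\infty,0]^2$. Hence each of the sequences $Y$, $Y^{(4)}$
and $Y^{(2)}$ has the form $X_0\circ\theta^k$ with $X_0\in L^2(\Omega)$
measurable with respect to $\F_0$.

\subsection{Conditional expectation evaluations}

By (\ref{gram}) and an elementary integration,
\[
A_k\otimes_1A_k=\kappa^2\int_{J_k^2}|u-v|^{-\alpha}\,g_u\otimes g_v\,du\,dv,
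\qquad
\kappa\int_{J_k^2}|u-v|^{-\alpha}\,du\,dv=\frac\kappa a=d.
\]
The second identity explains the value of $d$: it makes $R_k$ an integral of
differences,
\begin{equation}\label{diff}
R_k=\kappa^2\int_{J_k^3}|u-v|^{-\alpha}
\bigl(g_u\otimes g_v-g_w\otimes g_w\bigr)\,du\,dv\,dw .
\end{equation}

\begin{proposition}\label{key}
For every $H\in(1/2,1)$ and $n\ge1$,
\[
\|\E[Y_n^{(4)}\mid\F_0]\|_2\le Cn^{-2\alpha},\qquad
\|\E[Y_n^{(2)}\mid\F_0]\|_2\le Cn^{-1-\alpha}.
\]
In particular, $\|\E[Y_n\mid\F_0]\|_2\le Cn^{-2\alpha}$, which is
{\rm(\ref{key0})}.
\end{proposition}

\begin{proof}
We may assume that $n\ge2$. For $u,w\in J_n$ and $y\le0$, we have
$g_u(y)\le b(n-1-y)^{-(1+\alpha)/2}$ and, by the mean value theorem,
$|g_u(y)-g_w(y)|\le b(n-1-y)^{-(3+\alpha)/2}$. Squaring and integrating over
$y\le0$, we get
\begin{equation}\label{two}
\|g_u^-\|\le Cn^{-\alpha/2},\qquad \|g_u^--g_w^-\|\le Cn^{-1-\alpha/2}.
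\end{equation}
The first bound and Minkowski's inequality give
\[
\|(A_n\otimes A_n)^-\|=\|A_n^-\|^2
\le\biggl(\kappa\int_{J_n}\|g_u^-\|^2\,du\biggr)^2\le Cn^{-2\alpha}.
\]
In (\ref{diff}), write
$g_u\otimes g_v-g_w\otimes g_w=(g_u-g_w)\otimes g_v+g_w\otimes(g_v-g_w)$. The
two bounds in (\ref{two}) then give
\[
\|R_n^-\|\le Cn^{-1-\alpha/2}\,n^{-\alpha/2}
\int_{J_n^2}|u-v|^{-\alpha}\,du\,dv\le Cn^{-1-\alpha}.
\]
We conclude by (\ref{cond}) and (\ref{iso}).
\end{proof}

\subsection{Mean-square limit of the $2$-variation}

\begin{theorem}\label{L2}
For every $H\in(1/2,1)$, the sequence $N^{1-H}V_N/(4d)$ converges to $Z(1)$ in
$L^2(\Omega)$. More precisely,
\[
\|N^{1-H}V_N-4d\,Z(1)\|_2\le C\bigl(N^{H-1}+N^{1/2-H}\log N\bigr).
\]
\end{theorem}

\begin{proof}
By (\ref{mean}), the left side equals $N^{-H}\|Y_1+\cdots+Y_N\|_2$. By
Proposition \ref{key}, we may apply Theorem \ref{crit}(i) with $\gamma=2-2H$.
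\end{proof}

\subsection{Normality of the adjusted variations when $H<3/4$}

\begin{theorem}\label{CLT}
Let $H\in(1/2,3/4)$. The series
\begin{equation}\label{sigma}
\sigma_H^2:=\sum_{k\in\ZZ}\E[Y_0Y_k]
\end{equation}
converges absolutely and its sum is positive. The sequence
$\sqrt N\,[V_N-4dN^{H-1}Z(1)]$ converges in distribution to
$\mathcal N(0,\sigma_H^2)$, and its variance converges to $\sigma_H^2$.
\end{theorem}

\begin{proof}
Here $\gamma=2-2H>1/2$, so everything except positivity follows from
(\ref{mean}), Proposition \ref{key} and Theorem \ref{crit}(ii). The last result
also applies to $Y^{(4)}$ and $Y^{(2)}$, and orthogonality gives
$\sigma_H^2=e_H+f_H$, where
\begin{equation}\label{ef}
e_H:=\sum_{k\in\ZZ}\E[Y_0^{(4)}Y_k^{(4)}],\qquad
f_H:=\sum_{k\in\ZZ}\E[Y_0^{(2)}Y_k^{(2)}].
\end{equation}
We have $f_H\ge0$, as it is a limit of variances. Since the kernels
$A_k\otimes A_k$ are nonnegative and nonzero, (\ref{iso}) shows that every term
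of $e_H$ is nonnegative and that the term $k=0$ is positive.
\end{proof}

\begin{remark}\label{parts}
Following \cite{TV}, denote by $T_4$ and $U_2$ the components of
$V_N-4dN^{H-1}Z(1)$ in the fourth and second chaos. Brownian scaling preserves
each chaos, so (\ref{mean}) holds for these components separately. The same
proof thus gives $\sqrt N\,T_4\to\mathcal N(0,e_H)$ for $H<3/4$ and
$\sqrt N\,U_2\to\mathcal N(0,f_H)$ for every $H\in(1/2,1)$, with convergence of
the variances. The only restriction on $H$ comes from the fourth chaos.
\end{remark}

\section{The estimator of the self-similarity parameter}\label{stat}

The definitions of $V_N$ and $\hat H_N$ give
\begin{equation}\label{HV}
2\log(N)(H-\hat H_N)=\log(1+V_N).
\end{equation}
Since $V_N$ is a sum of multiple integrals of orders $2$ and $4$, Theorem
\ref{L2} implies that
\begin{equation}\label{moments}
\|V_N\|_p\le C_p\|V_N\|_2\le C_p'N^{-\alpha},\qquad p<\infty.
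\end{equation}
To transfer mean-square convergence from $V_N$ to $\hat H_N$, we must also
control the singularity of the logarithm at $0$.

\begin{lemma}\label{log}
For every $H\in(1/2,1)$, we have $\|\log(1+V_N)-V_N\|_2\le CN^{-2\alpha}$.
\end{lemma}

\begin{proof}
Being a nonzero double integral, $\xi_1$ can be written as
$\lambda\eta^2+\zeta$, where $\lambda\ne0$ and $\eta$ is standard normal and
independent of $\zeta$. For every $z\in\R$, the set
$\{x:|\lambda x^2+z|\le\varepsilon\}$ has Lebesgue measure at most
$2\sqrt{2\varepsilon/|\lambda|}$. Hence
$\mathbf P(|\xi_1|\le\varepsilon)\le C\sqrt\varepsilon$. With
$\ell(x):=\max(-\log x,0)$, it follows that $\ell(\xi_1^2)\in L^4(\Omega)$. The
function $\ell$ is convex, so (\ref{scaling}) gives
\[
\|\ell(1+V_N)\|_4\le\Biggl\|\frac1N\sum_{k=1}^N\ell(\xi_k^2)\Biggr\|_4
\le\|\ell(\xi_1^2)\|_4<\infty .
\]
In particular, $1+V_N>0$ almost surely. Now
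$|\log(1+x)-x|\le x^2(1+\ell(1+x))$ for all $x>-1$, by Taylor's formula when
$x\ge0$ and by comparing power series when $x<0$. H\"older's inequality and
(\ref{moments}) yield
\[
\|\log(1+V_N)-V_N\|_2\le\|V_N\|_8^2\,\bigl(1+\|\ell(1+V_N)\|_4\bigr)
\le CN^{-2\alpha}.\qedhere
\]
\end{proof}

\begin{theorem}\label{estim}
For every $H\in(1/2,1)$, we have $\hat H_N\to H$ almost surely, and
\[
\frac{N^{1-H}\log N}{2d}\,(H-\hat H_N)\longrightarrow Z(1)
\qquad\text{in }L^2(\Omega).
\]
If $H<3/4$, we also have
\[
\frac{\sqrt N}{\sigma_H}\biggl[2\log(N)(H-\hat H_N)-\frac{4d}{N^{1-H}}Z(1)\biggr]
\longrightarrow\mathcal N(0,1)\qquad\text{in distribution}.
\]
\end{theorem}

\begin{proof}
Taking $p>1/\alpha$ in (\ref{moments}) gives $\sum_N\E|V_N|^p<\infty$. Thus
$V_N\to0$ almost surely, and $\hat H_N\to H$ by (\ref{HV}). The other two
statements are those of Theorems \ref{L2} and \ref{CLT}, with $V_N$ replaced by
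$\log(1+V_N)$. By Lemma \ref{log}, this replacement produces an error in
$L^2(\Omega)$ of at most $CN^{-\alpha}$ in the first case and
$CN^{1/2-2\alpha}$ in the second. The former always tends to $0$, and the
latter does so when $H<3/4$.
\end{proof}

\appendix
\section*{Appendix}

To express the variance, let
$\rho(k)=\frac12(|k+1|^{2H}+|k-1|^{2H}-2|k|^{2H})$, and let $\mu_k$ be the
signed measure $|u-v|^{-\alpha}\,du\,dv-a^{-1}\,du\,\delta_u(dv)$ on $J_k^2$.

\begin{lemma}\label{variance}
For $H\in(1/2,3/4)$, the constants in {\rm(\ref{ef})} are
\begin{align*}
e_H&=2\sum_{k\in\ZZ}\rho(k)^2+16\kappa^4\sum_{k\in\ZZ}
\int_{J_0^2}du\,dv\int_{J_k^2}du'\,dv'\,
\bigl(|u-u'|\,|u-v'|\,|v-u'|\,|v-v'|\bigr)^{-\alpha},\\
f_H&=32\kappa^4\sum_{k\in\ZZ}\int_{J_0^2}\mu_0(du,dv)\int_{J_k^2}\mu_k(du',dv')\,
\bigl(|u-u'|\,|v-v'|\bigr)^{-\alpha}.
\end{align*}
\end{lemma}

\begin{proof}
By (\ref{iso}), $\E[Y_0^{(4)}Y_k^{(4)}]$ is a sum over the $24$ permutations of
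four variables. Each of the $8$ permutations which preserve the partition
$\{\{1,2\},\{3,4\}\}$ contributes $\langle A_0,A_k\rangle^2=\rho(k)^2/4$. Each
of the other $16$ contributes
\[
\int_{\R^4}A_0(y_1,y_2)A_k(y_2,y_3)A_0(y_3,y_4)A_k(y_4,y_1)\,dy.
\]
Moreover, $\E[Y_0^{(2)}Y_k^{(2)}]=32\langle R_0,R_k\rangle$ and
$R_k=\kappa^2\int g_u\otimes g_v\,\mu_k(du,dv)$. In both cases, it remains to
integrate out the variables $y_i$ using (\ref{gram}).
\end{proof}

The series printed for $f_{1,H}$ in \cite{TV} consists of the terms $k\ge1$ of
$f_H$; it omits the terms $k\le0$. The expression printed for $e_{1,H}$ has
$c_{1,H}/2$ and $16\kappa^4c_{1,H}$ in place of the two summands of $e_H$,
where $c_{1,H}=2\sum_{k\in\ZZ}\rho(k)^2$.

\medskip

We end with the question of the threshold. The argument against normality for
$H\ge2/3$, in the Appendix of \cite{TV}, expands a function $G(x,y,z,w)$ at the
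origin. It takes the four pure second derivatives to have the same positive
value. However, the definition of $G$ given there yields
$G(0,t,0,0)=-G(t,0,0,0)$. Two of these derivatives are therefore opposite, and
the claimed lower bound does not follow.

The behavior does change at $H=3/4$. Let $\phi_k=\int_{J_k}g_u\,du$ and
$G_k=\sqrt a\,I_1(\phi_k)$. By (\ref{gram}), $(G_k)$ is a centered stationary
Gaussian sequence with variance $1$ and $\E[G_0G_k]\sim ak^{-\alpha}$. With the
Hermite polynomial $h_4(x)=x^4-6x^2+3$, we have
$d^2h_4(G_k)=\kappa^2I_4(\phi_k^{\otimes4})$. Furthermore,
\[
A_n\otimes A_n-\kappa^2\phi_n^{\otimes4}=\kappa^2\int_{J_n^4}
\bigl(g_u\otimes g_u\otimes g_v\otimes g_v
-g_u\otimes g_{u'}\otimes g_v\otimes g_{v'}\bigr)\,du\,du'\,dv\,dv'.
\]
By (\ref{two}), the restriction of this kernel to the past has norm at most
$Cn^{-1-2\alpha}$. Together with Proposition \ref{key}, this shows that Theorem
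\ref{crit}(ii) applies to $Y_k-d^2h_4(G_k)$ with $\gamma=1+\alpha$. Hence, for
every $H\in(1/2,1)$,
\[
\Biggl\|\sum_{k=1}^NY_k-d^2Q_N\Biggr\|_2\le C\sqrt N,\qquad
Q_N:=\sum_{k=1}^Nh_4(G_k).
\]

For a Gaussian sequence with this covariance decay, the limits in distribution
of $Q_N$ are classical. If $\alpha=1/4$, then $Q_N/\sqrt{N\log N}$ converges to
$\mathcal N(0,48a^4)$ (see \cite{BM,GS}). If $\alpha<1/4$, then
$N^{2\alpha-1}Q_N$ converges to a nonzero multiple of a Hermite random variable
of order $4$, which is not Gaussian (see \cite{DM,Ta2}). By (\ref{mean}), we
obtain the following limits in distribution:
\begin{itemize}
\item if $H=3/4$, then $\sqrt{N/\log N}\,[V_N-4dN^{H-1}Z(1)]$ converges to a
centered normal law with variance $48\kappa^4=27/16$;
\item if $H>3/4$, then $N^{2-2H}[V_N-4dN^{H-1}Z(1)]$ converges to a nonzero
multiple of a Hermite random variable of order $4$.
\end{itemize}
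By Remark \ref{parts}, $U_2$ is negligible on these scales, so $T_4$ has the
same limits; for $T_4$ alone, these two regimes appear in \cite{TV} and
\cite{CTV2}, respectively. Thus the adjusted variation is asymptotically normal
at the rate $\sqrt N$ exactly when $H\in(1/2,3/4)$.

\begin{thebibliography}{99}

\bibitem{As} \textsc{Assaad, O. J.} (2026). Quadratic variations of rough
generalized Hermite processes: hidden long memory and a universal Gaussian
boundary field. Preprint, arXiv:2609.27789.

\bibitem{ALT} \textsc{Ayache, A., Loosveldt, L.} and \textsc{Tudor, C. A.}
(2026). Modified weighted power variations of the Hermite process and
applications to integrated volatility. Preprint, arXiv:2601.02025.

\bibitem{AT} \textsc{Ayache, A.} and \textsc{Tudor, C. A.} (2024). Asymptotic
normality for a modified quadratic variation of the Hermite process.
\textit{Bernoulli} \textbf{30} 1154--1176.

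\bibitem{Bi} \textsc{Billingsley, P.} (1961). The Lindeberg--L\'evy theorem for
martingales. \textit{Proc. Amer. Math. Soc.} \textbf{12} 788--792.

\bibitem{BM} \textsc{Breuer, P.} and \textsc{Major, P.} (1983). Central limit
theorems for nonlinear functionals of Gaussian fields. \textit{J. Multivariate
Anal.} \textbf{13} 425--441.

\bibitem{CTV1} \textsc{Chronopoulou, A., Tudor, C. A.} and
\textsc{Viens, F. G.} (2009). Variations and Hurst index estimation for a
Rosenblatt process using longer filters. \textit{Electron. J. Stat.}
\textbf{3} 1393--1435.

\bibitem{CTV2} \textsc{Chronopoulou, A., Tudor, C. A.} and
\textsc{Viens, F. G.} (2011). Self-similarity parameter estimation and
reproduction property for non-Gaussian Hermite processes. \textit{Commun.
Stoch. Anal.} \textbf{5} 161--185.

\bibitem{DM} \textsc{Dobrushin, R. L.} and \textsc{Major, P.} (1979).
Noncentral limit theorems for nonlinear functionals of Gaussian fields.
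\textit{Z. Wahrsch. Verw. Gebiete} \textbf{50} 27--52.

\bibitem{GS} \textsc{Giraitis, L.} and \textsc{Surgailis, D.} (1985). CLT and
other limit theorems for functionals of Gaussian processes. \textit{Z. Wahrsch.
Verw. Gebiete} \textbf{70} 191--212.

\bibitem{Go} \textsc{Gordin, M. I.} (1969). The central limit theorem for
stationary processes. \textit{Soviet Math. Dokl.} \textbf{10} 1174--1176.

\bibitem{Ha} \textsc{Hannan, E. J.} (1973). Central limit theorems for time
series regression. \textit{Z. Wahrsch. Verw. Gebiete} \textbf{26} 157--170.

\bibitem{HH} \textsc{Ho, H.-C.} and \textsc{Hsing, T.} (1997). Limit theorems
for functionals of moving averages. \textit{Ann. Probab.} \textbf{25}
1636--1669.

\bibitem{Ib} \textsc{Ibragimov, I. A.} (1963). A central limit theorem for a
class of dependent random variables. \textit{Theory Probab. Appl.} \textbf{8}
83--89.

\bibitem{Ja} \textsc{Janson, S.} (1997). \textit{Gaussian Hilbert Spaces}.
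Cambridge Univ. Press, Cambridge.

\bibitem{MW} \textsc{Maxwell, M.} and \textsc{Woodroofe, M.} (2000). Central
limit theorems for additive functionals of Markov chains. \textit{Ann. Probab.}
\textbf{28} 713--724.

\bibitem{Nu} \textsc{Nualart, D.} (2006). \textit{The Malliavin Calculus and
Related Topics}, 2nd ed. Springer, Berlin.

\bibitem{NOT} \textsc{Nualart, D.} and \textsc{Ortiz-Latorre, S.} (2008).
Central limit theorems for multiple stochastic integrals and Malliavin
calculus. \textit{Stochastic Process. Appl.} \textbf{118} 614--628.

\bibitem{NP} \textsc{Nualart, D.} and \textsc{Peccati, G.} (2005). Central
limit theorems for sequences of multiple stochastic integrals. \textit{Ann.
Probab.} \textbf{33} 177--193.

\bibitem{PT} \textsc{Peccati, G.} and \textsc{Tudor, C. A.} (2004). Gaussian
limits for vector-valued multiple stochastic integrals. In \textit{S\'eminaire
de Probabilit\'es XXXVIII. Lecture Notes in Math.} \textbf{1857} 247--262.
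Springer, Berlin.

\bibitem{Ta1} \textsc{Taqqu, M. S.} (1975). Weak convergence to fractional
Brownian motion and to the Rosenblatt process. \textit{Z. Wahrsch. Verw.
Gebiete} \textbf{31} 287--302.

\bibitem{Ta2} \textsc{Taqqu, M. S.} (1979). Convergence of integrated processes
of arbitrary Hermite rank. \textit{Z. Wahrsch. Verw. Gebiete} \textbf{50}
53--83.

\bibitem{TV} \textsc{Tudor, C. A.} and \textsc{Viens, F. G.} (2009). Variations
and estimators for self-similarity parameters via Malliavin calculus.
\textit{Ann. Probab.} \textbf{37} 2093--2134. arXiv:0709.3896.

\bibitem{Wu} \textsc{Wu, W. B.} (2002). Central limit theorems for functionals
of linear processes and their applications. \textit{Statist. Sinica}
\textbf{12} 635--649.

\end{thebibliography}
\end{document}
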